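# A Contact-Amplitude Variational Approach to Lattice Fermi Polarons and the Dilute Limit in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one mobile impurity attracted to a Fermi sea in the Hubbard model. After the Lee-Low-Pines transformation, we impose a Gaussian form on the amplitude for finding a fermion on the impurity site, instead of on the wave function. At every attraction, filling and total momentum, the resulting variational energy is strictly below that of the best Gaussian wave function, unless the latter is already an eigenstate. We then treat the dilute square lattice analytically. Let $E_b$ be the two-body binding energy and $\mu$ the Fermi energy, in units of the hopping. For every attraction, the best Gaussian wave function with fixed particle number gives the polaron energy $-E_b-\mu+(1+\alpha)\mu/\ln(1/\mu)$ up to higher orders, where $0<\alpha<1$ is known in closed form. The new state lowers the coefficient to $1+\alpha/2$. For all attractions above a density-independent threshold, we prove a matching lower bound on the exact energy, so no wave function can improve this coefficient.

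## I. Introduction

A particle moving through a medium carries along a cloud of excitations, and the composite object is called a polaron [1]. When the medium is a Fermi sea and the interaction is attractive, the particle can also capture a fermion and form a molecule. The molecule then scatters the remaining fermions, so its energy depends on three-body correlations as well as on two-body binding.

Two families of variational states are widely used for this problem. The first keeps a few particle-hole pairs [2]. In two dimensions (2D) it predicts a polaron–molecule transition [3,4], in agreement with diagrammatic Monte Carlo [5]. The second applies the Lee-Low-Pines (LLP) transformation [6] and takes a Gaussian state for the bath [7–9]. Edwards showed that this form reproduces the Bethe wave functions in one dimension [7]. Liu, Shi and Zhang applied it to the dilute square lattice and reported energies below the earlier results with which they compared [10]. It has since been used for the 2D continuum as well [11,12].

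Cold atoms realize both the 2D polaron [13] and the attractive Hubbard model [14]. The most accurate lattice calculations now use two particle-hole pairs, checked against determinant Monte Carlo [15,16]. They find a molecular ground state when the filling is lowered at fixed attraction. Perturbation theory suggests a logarithmic atom–dimer energy in that regime [4,16], like the energy of a dilute repulsive gas [17,18]. None of these polaron calculations gives a lower bound. The rigorous energy asymptotics that we know of for a mobile impurity in 2D concern weak coupling in the continuum, with an impurity more than 1.225 times as heavy as a fermion [19,20].

In this paper we obtain three results for the model of Ref. [10].

1. We construct a variational family that improves on the LLP–Gaussian state at all attractive couplings and fillings, with no additional orbitals.
2. We determine the optimal Gaussian energy in the dilute 2D limit for every attraction. Its atom–dimer term exceeds that of an explicit new state by a factor $(2+2\alpha)/(2+\alpha)$, which tends to $4/3$ for a weakly bound pair.
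3. We prove that the new state gives the exact atom–dimer term once the attraction exceeds a fixed threshold. This lower bound covers all wave functions, with any number of particle-hole pairs.

We do not evaluate the threshold in the third result, and we do not prove that result for weaker attraction.

Section II introduces the Hamiltonian and the two-body problem. Section III presents the variational approach. Section IV states the dilute-limit results and derives the energy of the new state. The Gaussian energy is determined in Sec. V, and the exact lower bound is proved in Sec. VI. Section VII concludes.

## II. Hamiltonian and Two-Body Problem

We take one spin-up and $N$ spin-down fermions on a periodic square lattice of $\Omega$ sites, with unit hopping and on-site coupling $g=-U<0$:

$$H=\sum_{k\sigma}\varepsilon_k c^\dagger_{k\sigma}c_{k\sigma}-U\sum_y n_{y\uparrow}n_{y\downarrow}.\tag{1}$$

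Here $\varepsilon_k=\sum_\delta(1-e^{ik\cdot\delta})=4-2\cos k_1-2\cos k_2$, and $\delta$ runs over the four unit lattice vectors. At total momentum $K$, the LLP transformation leaves a Hamiltonian for the bath alone [10]:

$$H_K=H_0-Ud_0^\dagger d_0,\qquad H_0=\sum_k\varepsilon_kc_k^\dagger c_k+\varepsilon_P .\tag{2}$$

In this expression $P=K-\sum_kk\,c_k^\dagger c_k$, and $d_y=\Omega^{-1/2}\sum_ke^{ik\cdot y}c_k$ removes a fermion at position $y$ relative to the impurity.

Since $\sqrt{\varepsilon_k}$ is the length of the vector $(e^{ik_1}-1,e^{ik_2}-1)$, we have

$$\sqrt{\varepsilon_{k+q}}\le\sqrt{\varepsilon_k}+\sqrt{\varepsilon_q},\qquad |e^{ik\cdot y}-1|\le|y|\sqrt{\varepsilon_k}.\tag{3}$$

We write $|0\rangle$ for the orbital at $y=0$ and $S_\delta=e^{-ik\cdot\delta}$ for the one-particle translation. The kernel $p_s(y)=\Omega^{-1}\sum_ke^{-s\varepsilon_k+ik\cdot y}$ is the probability distribution of a random walk.

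For $N=1$ and total momentum $P$, the Hamiltonian is $h_P=\varepsilon_k+\varepsilon_{P-k}-U|0\rangle\langle0|$. Its bound state is determined by

$$G(z,P)=\frac1\Omega\sum_k\frac1{z+\varepsilon_k+\varepsilon_{P-k}}=\int_0^\infty ds\,e^{-sz}\sum_yp_s(y)^2\cos(P\cdot y).\tag{4}$$

With $G(z)=G(z,0)$, the binding energy solves $UG(E_b)=1$. The normalized bound orbital is $\phi_k\propto(E_b+2\varepsilon_k)^{-1}$. It is positive and decays exponentially in position space. We define

$$\alpha=\langle\phi|S_\delta|\phi\rangle=1-\tfrac14\langle\phi|\varepsilon|\phi\rangle\in(0,1),\qquad\zeta=-G'(E_b).\tag{5}$$

On the infinite lattice, $G(E_b)=2\mathsf K(m)/[\pi(E_b+8)]$ with modulus $m=8/(E_b+8)$ [21]. The identity $\langle\phi|E_b+2\varepsilon|\phi\rangle=G(E_b)/\zeta$ then gives

$$\alpha=\frac1m\left[1-(1-m^2)\frac{\mathsf K(m)}{\mathsf E(m)}\right],\tag{6}$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals. Thus $\alpha\to1$ for $U\to0$, and $\alpha\simeq4/U$ for large $U$.

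Below, $C$ and $\kappa$ denote positive constants that depend at most on $U$ and may change from line to line. We need three properties of $F(x,P)=G(E_b)-G(E_b+x,P)$.

First, the shift $k\to k+P/2$ turns $\varepsilon_k+\varepsilon_{P-k}$ into $8-4\sum_j\cos(P_j/2)\cos k_j$. Expanding in $P$ gives, on the infinite lattice and for $x\ge-E_b/2$,

$$F(x,P)=\zeta\left(x+\tfrac\alpha2\varepsilon_P\right)+O\big((|x|+\varepsilon_P)^2\big).\tag{7}$$

The kinetic energy of a slow dimer is therefore $\alpha P^2/2$. The other two properties follow from the two forms in Eq. (4):

$$0<\partial_xF(x,P)\le\partial_xF(x,0),\qquad F(x,P)\ge\max\{F(x,0),F(0,P)\}\ge\kappa\min(x+\varepsilon_P,1).\tag{8}$$

The second chain holds for $x\ge0$. It uses $F(0,P)\ge\kappa\varepsilon_P$, obtained by keeping the nearest-neighbor terms in Eq. (4).

## III. Contact-Amplitude Variational Approach

Let $e_0$ be the lowest eigenvalue of $H_0$ at the given $N$ and $K$. An eigenstate with energy $E<e_0$ satisfies $\Psi=U(H_0-E)^{-1}d_0^\dagger d_0\Psi$. It is therefore fixed by its contact amplitude $d_0\Psi$. This is the Birman–Schwinger formulation, which Griesemer and Linden used to derive the standard polaron and molecule equations [22].

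We combine that formulation with the Gaussian approximation. Our ansatz is

$$|\Psi_{\rm C}\rangle=(H_0-E)^{-1}d_0^\dagger|\Phi\rangle,\tag{9}$$

where $\Phi$ is a normalized Gaussian state of $N-1$ fermions. At fixed particle number, a Gaussian state is a Slater determinant. The energy $E=E[\Phi]$ is the solution below $e_0$ of

$$\mathcal M(E)\equiv\langle\Phi|d_0(H_0-E)^{-1}d_0^\dagger|\Phi\rangle=1/U.\tag{10}$$

Since $\mathcal M$ increases with $E$, there is at most one solution. If there is none, we set $E[\Phi]=e_0$.

In both cases $E[\Phi]$ is an upper bound on the ground-state energy. For $e_0$ this follows from $H_K\le H_0$. For a solution of Eq. (10), we have $\|d_0\Psi_{\rm C}\|\ge\langle\Phi|d_0|\Psi_{\rm C}\rangle=\mathcal M$, and hence

$$\langle\Psi_{\rm C}|H_K-E|\Psi_{\rm C}\rangle=\mathcal M-U\|d_0\Psi_{\rm C}\|^2\le\mathcal M-U\mathcal M^2=0.\tag{11}$$

The functional is a sum of determinants. Let $V$ be the $\Omega\times N$ matrix whose columns are $|0\rangle$ and the orthonormal orbitals of $\Phi$. Using $e^{-s\varepsilon_P}=\sum_yp_s(y)e^{iP\cdot y}$, we find

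$$\mathcal M(E)=\int_0^\infty ds\,e^{sE}\sum_yp_s(y)e^{iK\cdot y}\det\!\big(V^\dagger e^{-s\varepsilon_k-ik\cdot y}V\big).\tag{12}$$

The extra cost relative to the Gaussian energy is the sum over $y$ and one quadrature.

We now compare with a normalized trial wave function $\Psi$ of mean energy $\bar E<e_0$. Put $R=(H_K-\bar E)\Psi$ and $\Phi=d_0\Psi/\|d_0\Psi\|$. Then $Ud_0^\dagger d_0\Psi=(H_0-\bar E)\Psi-R$. Moreover $\langle\Psi|R\rangle=0$ and $\langle\Psi|H_0-\bar E|\Psi\rangle=U\|d_0\Psi\|^2$. Substitution gives

$$U\mathcal M(\bar E)=1+\frac{\langle R|(H_0-\bar E)^{-1}|R\rangle}{U\|d_0\Psi\|^2}.\tag{13}$$

Hence $E[\Phi]\le\bar E$, with equality only if $R=0$.

If $\Psi$ is Gaussian, so is $d_0\Psi$. The best Gaussian energy is at most $e_0-UN/\Omega$, so Eq. (13) applies to it. **The optimal energy of the ansatz (9) is therefore strictly below the optimal Gaussian energy, unless the optimal Gaussian state is an eigenstate.**

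This argument holds in any dimension. It also covers Gaussian states with pairing if one works on the whole Fock space at fixed chemical potential. The ansatz (9) is exact whenever the Gaussian state is exact. It is also exact for $N=2$, because every one-particle amplitude is a Slater determinant, so it contains the full atom–dimer problem.

## IV. Two-Dimensional Case in the Dilute Limit

Let $E_0$ be the ground-state energy of $N$ free fermions and $\mu$ their highest occupied level. We first take $\Omega\to\infty$ at fixed $\rho=N/\Omega$, omitting terms that vanish in this limit. We then take $\rho\to0$ at fixed $U$. In this regime $\rho=\mu/4\pi+O(\mu^2)$, and we write $L=\ln(1/\mu)$.

Measure energies from $E_0$. Let $E_p$ be the exact polaron energy, $E_p^{\rm G}$ the minimum over Gaussian wave functions with $N$ fermions, and $E_p^{\rm C}$ the minimum for the ansatz (9). **For every $U>0$,**

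$$E_p^{\rm G}=-E_b-\mu+(1+\alpha)\frac\mu L+O\!\left(\frac\mu{L^2}\right),\tag{14}$$

$$E_p\le E_p^{\rm C}\le-E_b-\mu+\left(1+\frac\alpha2\right)\frac\mu L+O\!\left(\frac\mu{L^2}\right).\tag{15}$$

**There is an absolute constant $U_0$ such that, for every $U\ge U_0$,**

$$E_p=-E_b-\mu+\left(1+\frac\alpha2+o(1)\right)\frac\mu L .\tag{16}$$

We prove the upper bounds at $K=0$ and the lower bounds uniformly in $K$. The three statements thus hold both at $K=0$ and for the minimum over $K$. This section proves Eq. (15).

Put $\xi_k=\varepsilon_k-\mu$. The excitation energy of the bath is

$$W=\sum_{\xi_k\ge0}\xi_kc_k^\dagger c_k+\sum_{\xi_k<0}|\xi_k|c_kc_k^\dagger\ge0,\tag{17}$$

and $H_0=E_0+W+\varepsilon_P$ on states with $N$ fermions. Set $E=E_0-E_b-\mu+\lambda$ with $0\le\lambda\le\mu$. Normal ordering gives, on states with $N-1$ fermions,

$$\Theta\equiv\frac1U-d_0(H_0-E)^{-1}d_0^\dagger=F(W-\lambda,P)+X.\tag{18}$$

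To describe the exchange operator $X$, let $|n\rangle$ run over the momentum occupation states of $N-2$ fermions, with eigenvalues $W_n$ and $P_n$. Define $f^n_k=\langle n|c_k|\Phi\rangle$ and $z_n=E_b-\lambda-\mu+W_n$. Then

$$\langle\Phi|X|\Phi\rangle=\sum_nX_{z_n,P_n}(f^n,f^n),\qquad X_{z,P}(f,f')=\frac1\Omega\sum_{kk'}\frac{\bar f_kf'_{k'}}{z+\varepsilon_k+\varepsilon_{k'}+\varepsilon_{P-k-k'}}.\tag{19}$$

In terms of $f(y)=\Omega^{-1/2}\sum_ke^{ik\cdot y}f_k$, the last form equals

$$\int_0^\infty ds\,e^{-sz}\sum_yp_s(y)e^{iP\cdot y}\,\overline{(p_s*f)(y)}\,(p_s*f')(-y).$$

The Cauchy–Schwarz inequality and $|p_s*f|^2\le p_s*|f|^2$ give

$$|X_{z,P}(f,f')|\le\|f\|_z\|f'\|_z,\qquad\|f\|_z^2=\frac1z\sum_y\left(\frac8{z+8}\right)^{|y|_1}|f(y)|^2.\tag{20}$$

Here $|y|_1$ is the lattice distance to the origin. We have bounded $\int_0^\infty ds\,e^{-sz}p_{2s}(y)$, the kernel of $(z+2\varepsilon)^{-1}$, by its hopping expansion.

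For the trial state we use a Fermi sea $|\mathcal F\rangle$ with $N-1$ fermions and zero total momentum. For odd $N-1$, fill $k=0$ and the lowest pairs $\pm k$. For even $N-1$, fill three more levels in this way, and then empty three momenta $(a,b)$, $(a,-b)$, $(-2a,0)$ that approach the Fermi surface as $\Omega\to\infty$. In both cases $W$ vanishes on this state in the limit. Now take

$$|\Phi\rangle\propto\Big(1-\frac1{\Omega I}\sum_{\varepsilon_k>2\mu}\ \sum_{q\in\mathcal F}\frac{c_k^\dagger c_q}{\varepsilon_k}\Big)|\mathcal F\rangle,\qquad I=\frac1\Omega\sum_{\varepsilon_k>2\mu}\frac1{\varepsilon_k}=\frac L{4\pi}+O(1).\tag{21}$$

The particle-hole amplitude has rank one, so $\Phi$ is a Slater determinant. The choice of $I$ and the identity $(\sum_{q\in\mathcal F}c_q)^2=0$ give $d_0\Phi=0$.

On the component $(k,q)$ we have $W=\varepsilon_k-\varepsilon_q$, and $|\varepsilon_P-\varepsilon_k|\le3\sqrt{\mu\varepsilon_k}$ by Eq. (3). The squared norm of the right side of Eq. (21) is $1+O(L^{-2})$. Summing with the weights $(\Omega I\varepsilon_k)^{-2}$, we obtain

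$$\langle W\rangle,\ \langle\varepsilon_P\rangle=\frac\mu L+O\!\left(\frac\mu{L^2}\right),\qquad\langle(W+\varepsilon_P)^2\rangle\le\frac{C\mu}{L^2},\qquad\langle\sqrt{\varepsilon_P}\rangle\le\frac{C\sqrt\mu}{L^2}.\tag{22}$$

To estimate the local density, write $d_y\Phi=(d_y-d_0)\Phi$ and use Eq. (3). The modes with $\varepsilon_k\le2\mu$ contribute an operator of norm at most $C|y|\mu$. The other modes contribute a vector of norm at most $\sqrt\rho\,|y|(\Omega I)^{-1}\sum_{\varepsilon_k>2\mu}\varepsilon_k^{-1/2}$. Hence

$$\langle d_y^\dagger d_y\rangle\le C|y|^2\mu/L^2 .\tag{23}$$

Since $\sum_n|f^n(y)|^2=\langle d_y^\dagger d_y\rangle$, Eq. (20) gives $|\langle X\rangle|\le C\mu/L^2$. Together with Eqs. (7) and (22), this yields

$$\langle\Theta\rangle\le\zeta\left[\left(1+\frac\alpha2\right)\frac\mu L-\lambda\right]+\frac{C\mu}{L^2}.\tag{24}$$

The right side is negative for $\lambda=(1+\alpha/2)\mu/L+C'\mu/L^2$ with $C'$ large. Then $\mathcal M(E)>1/U$, so $E[\Phi]<E$, which proves Eq. (15).

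This particular trial state also belongs to the molecule ansatz with one particle-hole pair [3,15]. Equation (16) therefore certifies that ansatz to the same order.

## V. Gaussian Wave Functions in the Dilute Limit

We now prove Eq. (14). Let $\gamma$ be the projector onto the orbitals of a Slater determinant $\Psi$. Choose the orbitals so that all but one, called $v$, vanish at the origin. Then $\gamma=|v\rangle\langle v|+\gamma'$ with $\gamma'|0\rangle=0$.

Let $M_\delta$ and $M'_\delta$ be the compressions of $S_\delta$ to the ranges of $\gamma$ and $\gamma'$, and put $a_\delta=\langle v|S_\delta|v\rangle$. The shifted energy $\mathcal E=\langle H_K\rangle-E_0+E_b+\mu$ is

$$\mathcal E=\langle v|\varepsilon|v\rangle-U|v(0)|^2+E_b+\langle W\rangle_{\gamma'}+\sum_\delta\left(1-e^{iK\cdot\delta}\det M_\delta\right).\tag{25}$$

Expanding the determinant along the row and column of $v$ gives

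$$\det M_\delta=a_\delta\det M'_\delta-\langle\gamma'S_\delta^\dagger v|\,\mathrm{adj}M'_\delta\,|\gamma'S_\delta v\rangle.\tag{26}$$

The adjugate has norm at most one, because $M'_\delta$ is a contraction.

*Upper bound.* Let $\gamma'$ be the projector of the state (21), and take $v\propto(1-\gamma')\phi$. Equation (23) and the decay of $\phi$ show that $\|v-\phi\|$ and $\|\gamma'S_\delta v\|$ are $O(\sqrt\mu/L)$. At $K=0$,

$$\mathcal E=\langle v|h_0+E_b|v\rangle+\langle W\rangle+\sum_\delta a_\delta(1-\det M'_\delta)+O(\mu/L^2).$$

The first term is $O(\mu/L^2)$ because $(h_0+E_b)\phi=0$. In the sum we use $a_\delta=\alpha+O(\sqrt\mu/L)$, $|1-\det M'_\delta|\le\langle\sqrt{\varepsilon_P}\rangle$ and $\sum_\delta(1-\det M'_\delta)=\langle\varepsilon_P\rangle$. Equation (22) then gives $\mathcal E=(1+\alpha)\mu/L+O(\mu/L^2)$.

*Two determinant inequalities.* For the lower bound, let $\Psi$ and $K$ be arbitrary. We may assume $\mathcal E\le\mu$. Drop the index $\delta$ for the moment, and put $b=\|\gamma'Sv\|^2+\|\gamma'S^\dagger v\|^2$. Then

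$$|\det M|\le|a|\,|\det M'|+\frac b2,\tag{27}$$

$$|\det M|\le|a|+\frac b{2(1+|a|)}.\tag{28}$$

The first inequality follows from Eq. (26). The second is related to Thompson's inequality for diagonal elements and singular values [23]. We prove it with the weighted Cauchy–Schwarz inequality that underlies Alberti's formula for the fidelity [24].

By a change of phase and continuity, we may assume $0<a<1$. Write $Sv=av+\sqrt{1-a^2}\,u$. Let $B$ be the identity outside the plane spanned by $v$ and $u$, and within that plane let

$$B=\begin{pmatrix}a&\sqrt{1-a^2}\\ \sqrt{1-a^2}&(2-a^2)/a\end{pmatrix}.$$

Then $B>0$, $\det B=1$ and $Bv=Sv$. Let $\Gamma(B)$ act as $B$ on every particle. Since $\det M=\langle\Psi|\Gamma(S)\Psi\rangle$,

$$2|\det M|\le\langle\Gamma(B)\rangle_\Psi+\langle\Gamma(B^{-1})\rangle_{\Gamma(S)\Psi}.$$

In $\Psi$ the orbital $v$ is filled, and $u$ is filled with probability $n_u=\|\gamma'Sv\|^2/(1-a^2)$. The first mean value is therefore $a(1-n_u)+n_u=a+\|\gamma'Sv\|^2/(1+a)$. In $\Gamma(S)\Psi$ the orbital $Sv$ is filled, and $\langle Sv|B^{-1}|Sv\rangle=a$. The second mean value is likewise $a+\|\gamma'S^\dagger v\|^2/(1+a)$. This proves Eq. (28).

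*The orbital $v$ is close to $\phi$.* Put $g_\delta=(S_\delta-1)v$, so that $\gamma'S_\delta v=\gamma'g_\delta$. The Gram matrix of $v$ and $S_\delta^\dagger v$ has norm $1+|a_\delta|$. For any orbital $u$, this gives

$$|\langle g_\delta|u\rangle|^2+|\langle g_{-\delta}|u\rangle|^2\le(1+|a_\delta|)\,\|(S_\delta^\dagger-1)u\|^2.$$

Hence $\tilde Y=\sum_\delta|g_\delta\rangle\langle g_\delta|/(1+|a_\delta|)$ satisfies $\tilde Y\le\varepsilon$. Its rank is at most four. The $i$th eigenvalue of $\varepsilon-\tilde Y$ is thus nonnegative, and for $i>4$ it is at least the $(i-4)$th eigenvalue of $\varepsilon$. Summing the levels below $\mu$ gives $\langle W\rangle_{\gamma'}-\mathrm{tr}\,\tilde Y\gamma'\ge-4\mu$.

Choose a vector $p$ such that $e^{ip\cdot\delta}a_\delta=|a_\delta|$ for all $\delta$. Equations (25) and (28) now imply $\langle v|h_p+E_b|v\rangle\le5\mu$.

By Eq. (8), $F(-\kappa\varepsilon_p,p)\ge0$ for small $\kappa$, which means $h_p+E_b\ge\kappa\varepsilon_p$. Thus $\varepsilon_p\le C\mu$ and $\|h_p-h_0\|\le C\sqrt\mu$. Since $h_0$ has only one negative eigenvalue, its gap is at least $E_b$. After a choice of phase,

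$$\|v-\phi\|^2\le C\sqrt\mu .\tag{29}$$

*The exchange term.* We return to Eq. (25) and now use Eq. (27). With $Y=\sum_\delta|g_\delta\rangle\langle g_\delta|$ and $h_p+E_b\ge0$, we have

$$\mathcal E\ge\langle W\rangle_{\gamma'}-\mathrm{tr}\,Y\gamma'+\sum_\delta|a_\delta|\left(1-|\det M'_\delta|\right).\tag{30}$$

For $v=\phi$, the operator $Y$ equals $Y_\phi=\sum_{i=1}^4|u_i\rangle\langle u_i|$ with

$$u_{1,2}=\sqrt2\,\sin k_{1,2}\,\phi,\qquad u_3=\tfrac12\varepsilon\phi,\qquad u_4=(\cos k_1-\cos k_2)\phi .\tag{31}$$

By lattice symmetry, these vectors remain orthogonal after multiplication by any function of $\varepsilon$. The values of $\langle u_i|\varepsilon^{-1}|u_i\rangle$ are $\langle\phi|(\sin^2k_1+\sin^2k_2)/\varepsilon|\phi\rangle<1$ for $i=1,2$, and at most $1-\alpha$ for $i=3,4$.

Let $\vartheta(\varepsilon)=\min(1,\sqrt{\varepsilon/\varepsilon_*})$. Since $\varepsilon^{-1/2}$ is integrable, the four values stay below one when $\varepsilon^{-1}$ is replaced by $(\varepsilon\vartheta)^{-1}$ with a small fixed $\varepsilon_*$. Therefore $Y_\phi\le\theta_1\varepsilon\vartheta(\varepsilon)$ for some $\theta_1<1$.

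Split $v$ into three parts: $\phi$ restricted to $\varepsilon>2\mu$, $v-\phi$ restricted to $\varepsilon>2\mu$, and $v$ restricted to $\varepsilon\le2\mu$. The operator $Y$ built from the first part obeys the bound just found. By Eq. (29), the one built from the second is at most $C\sqrt\mu\,\varepsilon$, and the one built from the third has trace at most $C\mu^{3/2}$. Cauchy–Schwarz absorbs the cross terms at the price of a slight increase of $\theta_1$.

Finally, $\varepsilon_k/\xi_k\le2$ for $\varepsilon_k>2\mu$, and this ratio tends to one uniformly for $\varepsilon_k\ge\sqrt\mu$. It follows that, for some $\theta_2<1$,

$$\mathrm{tr}\,Y\gamma'\le\sum_{\varepsilon_k>2\mu}\tau_k\xi_k\gamma'_{kk}+C\mu^{3/2},\qquad\tau_k=\min(\theta_2,C\sqrt{\varepsilon_k}).\tag{32}$$

*The logarithm.* Let $\Delta=\gamma'-\mathbb 1(\xi<0)$. Since both terms are projectors, $\langle W\rangle_{\gamma'}=\sum_{kq}|\xi_k||\Delta_{kq}|^2$, and $\gamma'_{kk}=\sum_q|\Delta_{kq}|^2$ for $\xi_k\ge0$.

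Let $x_\delta$ be the squared Hilbert–Schmidt norm of $(1-\gamma')S_\delta\gamma'$, which is half that of $[S_\delta,\Delta]$. Then

$$|\det M'_\delta|\le e^{-x_\delta/2},\qquad\sum_\delta x_\delta=\sum_{kq}\varepsilon_{k-q}|\Delta_{kq}|^2.$$

Equations (29), (30) and (32), with $\mathcal E\le\mu$, force $x_\delta\le C\mu$. We can therefore linearize the exponential. With $\alpha'=\alpha-C\mu^{1/4}$,

$$\mathcal E\ge\frac12\sum_{kq}\omega_{kq}|\Delta_{kq}|^2-C\mu^{3/2},\qquad\omega_{kq}=(1-\tau_k)|\xi_k|+(1-\tau_q)|\xi_q|+\alpha'\varepsilon_{k-q}.\tag{33}$$

The condition $\gamma'|0\rangle=0$ says that $\sum_k\Delta_{qk}=-1$ whenever $\xi_q<0$. Each pair with one momentum inside and one outside the sea appears twice in Eq. (33). Cauchy–Schwarz at fixed $q$ thus gives

$$\mathcal E\ge\frac1\Omega\sum_{\xi_q<-\mu/L}\frac1{J_q}-C\mu^{3/2},\qquad J_q=\frac1\Omega\sum_k\frac{1+\mathbb 1(\xi_k<0)}{\omega_{kq}}.\tag{34}$$

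The modes with $\varepsilon_k\le2\mu$ contribute at most $C\ln(2\mu/|\xi_q|)$ to $J_q$. For the other modes, $\omega_{kq}\ge\kappa\varepsilon_k$ and $\varepsilon_{k-q}\ge\varepsilon_k-2\sqrt{\mu\varepsilon_k}$, so

$$\frac1{\omega_{kq}}\le\frac{1+C\sqrt{\varepsilon_k}+C\sqrt{\mu/\varepsilon_k}}{(1+\alpha')\varepsilon_k}.$$

Hence $J_q\le J+C\ln(2\mu/|\xi_q|)$ with $J=L/[4\pi(1+\alpha)]$. The logarithm has a bounded average over the sea. Using $1/(J+x)\ge1/J-x/J^2$, we obtain $\mathcal E\ge\rho/J-C\mu/L^2$, which completes the proof of Eq. (14).

The difference between Eqs. (14) and (15) is a recoil effect. A Gaussian wave function uses the same bound orbital for every momentum of the particle-hole cloud, so moving the dimer costs $\alpha P^2$. In Eq. (9) the orbital adjusts to each momentum, and the cost is the true $\alpha P^2/2$.

## VI. Exact Energy at Strong Coupling

It remains to prove the lower bound in Eq. (16). If $\Theta\ge0$ in Eq. (18), then $U\|d_0(H_0-E)^{-1/2}\|^2\le1$, and hence $H_K\ge E$. We establish this positivity in three steps, with no assumption on the form of $\Phi$.

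*A three-body inequality.* Define

$$D_z(k)=G(z)-G(z+\varepsilon_k),\qquad\|f\|_*^2=\langle f|\varepsilon|f\rangle+|f(0)|^2.$$

We claim that there are absolute constants $z_0$ and $\kappa$ such that, for $z\ge z_0$ and all $P$ and $f$,

$$\sum_kD_z(k)|f_k|^2+X_{z,P}(f,f)\ge\kappa z^{-3}\|f\|_*^2 .\tag{35}$$

Put $Z=z+12$ and $t_k=4-\varepsilon_k$. The kernel in Eq. (19) is $\sum_{l\ge0}(t_k+t_{k'}+t_{P-k-k'})^l/Z^{l+1}$. Denote the form built from the $l$th numerator by $X_l$. It involves $f(y)$ only for $|y|_1\le l$. Summing along a path gives $|f(y)|^2\le(1+|y|_1)\|f\|_*^2$, so $|X_l(f,f)|\le12^l(1+l)\|f\|_*^2$.

We also have $D_z(k)=\varepsilon_k[Z^{-2}+(4+t_k)Z^{-3}+O(Z^{-4})]$. The left side of Eq. (35) is therefore

$$\frac{|f(0)|^2}Z+\frac{q_1(f)}{Z^2}+\frac{q_2(f)}{Z^3}+O(Z^{-4})\|f\|_*^2,\tag{36}$$

where $q_1=\langle f|\varepsilon|f\rangle+X_1(f,f)$ and $q_2=\langle f|\varepsilon(4+t)|f\rangle+X_2(f,f)$. In position space,

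$$X_1(f,f)=2\,\mathrm{Re}\,\bar f(0)\sum_\delta f(\delta)+\sum_\delta e^{iP\cdot\delta}\bar f(\delta)f(-\delta).$$

Let $\mathcal N(f)$ be the sum of $|f(y)-f(y')|^2$ over the bonds that do not touch the origin, and let $e_1,e_2$ be the coordinate vectors. Then

$$q_1(f)=4|f(0)|^2+\mathcal N(f)+\sum_{j=1,2}\left|f(e_j)+e^{iP_j}f(-e_j)\right|^2 .\tag{37}$$

A nonzero $f$ makes this form vanish only at $P=\Pi=(\pi,\pi)$, and only if it is a multiple of $f_\eta(y)=1-\delta_{y0}$. This mode corresponds to Yang's $\eta$ pair [25], and we must check the next order on it.

At $P=\Pi$, the numerator $(t_k+t_{k'}-t_{k+k'})^2$ equals 16 if either momentum vanishes, and its average over both momenta is 12. Also $\langle f_\eta|\varepsilon(4+t)|f_\eta\rangle=\langle0|16-t^2|0\rangle=12$. Thus

$$q_2(f_\eta)=12+(16-2\cdot16+12)=8>0.$$

For general $f$ and $P$, write $f=\nu f_\eta+r$ with $\nu=f(e_1)$, and put $\mathcal R=\|r\|_*^2+|\nu|^2\varepsilon_{P-\Pi}$. The neighbors of the origin are joined by paths of at most four bonds that avoid it, so Eq. (37) gives $q_1\ge\kappa\mathcal R$. The form $q_2$ is bounded in the norm $\|\cdot\|_*$ and is Lipschitz in $P$. Hence

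$$q_2\ge8|\nu|^2-C|\nu|\sqrt{\mathcal R}-C\mathcal R\ge4|\nu|^2-C'\mathcal R.$$

For large $Z$ we get $Zq_1+q_2\ge\mathcal R+4|\nu|^2\ge\|f\|_*^2/2$. All constants in this step are absolute, so Eq. (35) follows.

From now on we assume $E_b>z_0$. Since $E_b\ge U-8$, this holds for $U\ge U_0=z_0+9$. Strong coupling enters the proof only through Eq. (35).

*Reduction to a repulsive problem.* Fix a small $\epsilon>0$, independent of $\mu$. The constants $C$ and $\kappa$ below do not depend on $\epsilon$.

For each amplitude $f=f^n$, define $\tilde f$ by moving all components with $\varepsilon_k\le\epsilon$ to $k=0$ and adding them. The difference is

$$u(y)=f(y)-\tilde f(y)=\Omega^{-1/2}\sum_{\varepsilon_k\le\epsilon}(e^{ik\cdot y}-1)f_k .$$

Because $u(0)=0$, we have $\|u\|_z^2\le Cz^{-2}\sum_y\beta^{|y|_1}|u(y)|^2$ with $\beta=8/(8+E_b/2)$. Also $\|\tilde f\|_z^2\le Cz^{-1}\|\tilde f\|_*^2$.

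Apply Eq. (35) to $\tilde f$, and bound the terms containing $u$ by Eq. (20). Half of the right side of Eq. (35) absorbs the $\tilde f$ part of the cross term. Since $D_z(k)\le\varepsilon_k/z^2$, we obtain

$$X_{z,P}(f,f)\ge-\sum_{\varepsilon_k>\epsilon}\Big(1-\frac\kappa z\Big)D_z(k)|f_k|^2+\frac\kappa{z^3}|f(0)|^2-C\sum_y\beta^{|y|_1}|u(y)|^2 .\tag{38}$$

We sum the three terms over $n$. The middle term gives at least $\kappa\langle d_0^\dagger\mathbb 1(W\le1)d_0\rangle$.

In the last term, $\sum_n|u(y)|^2=\|b_y\Phi\|^2$ with $b_y=\Omega^{-1/2}\sum_{\varepsilon_k\le\epsilon}(e^{ik\cdot y}-1)c_k$. By Eq. (3), the modes with $\varepsilon_k\le2\mu$ give an operator of norm at most $C|y|\mu$. The remaining part $b'_y$ obeys both $\|b'_y\|^2\le C|y|^2\epsilon^2$ and $b_y'^\dagger b'_y\le C|y|^2\epsilon W$. Splitting $\Phi$ at $W=1$, we find that the last term contributes at least $-C\mu^2-C\epsilon\langle\min(W,1)\rangle$.

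The first term gives $-\langle T\rangle$, where $T$ is diagonal in the occupation basis:

$$T=\sum_{k\ {\rm occupied},\ \varepsilon_k>\epsilon}\Big(1-\frac\kappa{x-\varepsilon_k}\Big)\big[G(x-\varepsilon_k)-G(x)\big],\qquad x=E_b-\lambda+W.\tag{39}$$

It vanishes unless $W\ge\epsilon/2$. The energies in the sum satisfy $\sum\varepsilon_k\le W(1+2\mu/\epsilon)$. Choose a large constant $W_1$ that depends only on $U$, and distinguish two cases.

- For $W>W_1$, we have $T\le2W/(W-8)^2\le F(W,0)/2$.
- For $W\le W_1$, convexity of $G$ bounds the sum of the square brackets by $G(x-\sum\varepsilon_k)-G(x)\le F(W,0)+o(1)$. Each prefactor is at most $1-\kappa/(E_b+W_1)$. The $o(1)$ is negligible against $F(\epsilon/2,0)$ as $\mu\to0$.

Thus $T\le\theta F(W,0)\,\mathbb 1(W\ge\epsilon/2)$ for small $\mu$, with $\theta<1$ independent of $\epsilon$ and of the particle number.

Equation (8) and the concavity of $F(x,0)$ give $F(W-\lambda,P)\ge F(W,P)-\zeta\lambda-C\mu^2$. Apart from $-\zeta\lambda-C\mu^2$, the diagonal terms in our bound on $\Theta$ are therefore

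$$F(W,P)-\theta F(W,0)\,\mathbb 1(W\ge\epsilon/2)-C\epsilon\min(W,1).$$

Put $A=W+\alpha\varepsilon_P/2$. For $A<\epsilon/2$, Eq. (7) bounds these terms below by $\zeta(1-C\epsilon)A$. For $A\ge\epsilon/2$, Eq. (8) bounds them below by $\kappa\min(A,1)$, provided $\epsilon$ is small. Hence there is an $\epsilon_1>0$, independent of $\mu$, such that

$$\Theta\ge\zeta(1-C\epsilon)H_{\rm r}-\zeta\lambda-C\mu^2,\qquad H_{\rm r}=\min(A,\epsilon_1)+\kappa\,d_0^\dagger\mathbb 1(W\le1)d_0 .\tag{40}$$

The operator $H_{\rm r}$ describes a dimer with its true mass that repels the bath.

*The repulsive problem.* We claim that

$$H_{\rm r}\ge\left(1+\frac\alpha2-o(1)\right)\frac\mu L .\tag{41}$$

It suffices to consider a normalized $\Phi$ with $\langle H_{\rm r}\rangle\le2\mu/L$. Put $\eta=L^{-1/2}$ and $\Phi_0=\mathbb 1(A\le\eta\mu)\Phi$, so that $\|\Phi-\Phi_0\|^2\le2\eta$. In $\Phi_0$, all modes with $\xi<-\eta\mu$ are filled, all modes with $\xi>\eta\mu$ are empty, and $\varepsilon_P\le\mu$. Define

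$$\chi=\Omega^{-1/2}\sum_{\xi_q<-\eta\mu}c_q\Phi_0 .$$

Then $\|\chi\|^2\le\rho$, and $W\le2\mu$ on $\chi$. The second term of $H_{\rm r}$ gives $|\langle d_0^\dagger\chi|\Phi\rangle|\le C\sqrt{\rho\mu/L}=o(\rho)$.

We now split $d_0^\dagger$ into three momentum ranges. The modes with $\xi_k<-\eta\mu$ map $\chi$ to $\rho[1-O(\eta)]\Phi_0$. Those with $|\xi_k|\le\eta\mu$ give a vector of norm $O(\rho\sqrt\eta)$. The remaining modes give

$$\chi'=\frac1\Omega\sum_{\xi_k>\eta\mu}\ \sum_{\xi_q<-\eta\mu}c_k^\dagger c_q\Phi_0 .$$

Since the total overlap with $\Phi$ is $o(\rho)$, we must have $|\langle\chi'|\Phi\rangle|=\rho[1+o(1)]$.

Different pairs $(k,q)$ in $\chi'$ involve disjoint sets of occupation states. By Eq. (3), on those states

$$A\ge A_k\equiv\xi_k+\tfrac\alpha2\max(\sqrt{\varepsilon_k}-2\sqrt\mu,0)^2.$$

Cauchy–Schwarz therefore gives

$$|\langle\chi'|\Phi\rangle|^2\le\langle H_{\rm r}\rangle\,\frac\rho\Omega\sum_{\xi_k>\eta\mu}\left(\frac1{A_k}+\frac1{\epsilon_1}\right)=\langle H_{\rm r}\rangle\,\rho\left[\frac L{4\pi(1+\alpha/2)}+O(\ln L)+\frac1{\epsilon_1}\right].$$

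With $4\pi\rho=\mu[1+O(\mu)]$, this proves Eq. (41).

Equations (40) and (41) show that $\Theta\ge0$ for $\lambda=(1-2C\epsilon)(1+\alpha/2)\mu/L$ and all sufficiently small $\mu$. Since $\epsilon$ can be taken arbitrarily small, this matches Eq. (15) and proves Eq. (16).

## VII. Conclusion

Applying the Gaussian approximation to the contact amplitude gives a variational energy below that of the LLP–Gaussian state, and it makes the three-body problem exact. On the dilute square lattice, the gain over Gaussian wave functions with fixed particle number is at least $\alpha\mu/(2L)$ to leading order, for every attraction. For $U\ge U_0$ this is the whole error of the Gaussian state at that order, and Eq. (16) gives the exact energy.

The expansions hold at fixed $U$ as the filling tends to zero, and their relative corrections decay only logarithmically. They do not locate the polaron–molecule transition, and we have not compared the ansatz numerically with the two-pair energies of Ref. [16] at finite filling. For a weaker attraction, Eq. (16) would follow if the explicit inequality (35) held for all $z$ above some value smaller than $E_b$. That case remains open.
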